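\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\cta}{cta}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\NCI}{NCI}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\D}{\mathrm{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\lo}{\otimes^{\mathbf{L}}}
\newcommand{\fp}{\mathfrak{p}}
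\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}

\title{Uniform annihilation of Andr\'e--Quillen cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the elements of a commutative Noetherian algebra that annihilate its Andr\'e--Quillen cohomology in all high degrees at once. We determine the ideal they form, up to radical, for maps essentially of finite type and of finite flat dimension whose target contains a field. In characteristic zero it defines the non-complete intersection locus. In prime characteristic it defines the union of the irreducible components meeting that locus. Hence, for a domain of prime characteristic, bounded torsion in the cotangent complex already forces the complete intersection property. This strengthens Avramov's theorem on a conjecture of Quillen, in a way that fails in characteristic zero. As an application, we detect $p$-torsion in the cotangent homology of algebras over the integers.
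\end{abstract}

\maketitle

\section{Introduction}

This article is about torsion in the cotangent complex of a singular algebra. Our main result decides when that torsion is bounded independently of the homological degree. The answer depends on the characteristic.

Let $K\to R$ be a map of Noetherian rings that is essentially of finite type, with cotangent complex $\LL_{R/K}$. Its \emph{Andr\'e--Quillen homology} and \emph{cohomology} with coefficients in an $R$-module $M$ are
\[
\D_i(R/K;M)=H_i(\LL_{R/K}\lo_R M)\quad\text{and}\quad \D^i(R/K;M)=\Ext^i_R(\LL_{R/K},M).
\]
Write $\NCI(R/K)$ for the closed set of primes of $R$ at which the map is not a complete intersection. For each $i\geq 2$, both functors are annihilated by some power of the ideal defining $\NCI(R/K)$. Can that power be chosen independently of $i$?

For $\Ext_R^i(-,-)$ and the singular locus, the corresponding problem has been studied extensively. Wang \cite{Wang} and Iyengar and Takahashi \cite{IT16,IT21} proved uniform annihilation for affine algebras and for equicharacteristic complete local rings. By work of Dey, Lank and Takahashi \cite{DLT}, it holds for every quasi-excellent ring of finite Krull dimension.

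For the cotangent complex, the results known to us concern vanishing, that is, annihilation by $1$. Avramov \cite{Avramov} proved a conjecture of Quillen \cite{Quillen}: a map of finite flat dimension with $\D_i(R/K;-)=0$ for $i\gg0$ is locally complete intersection. Briggs and Iyengar \cite{BI} showed that vanishing in one positive degree suffices. Recently, Sch\"urg \cite{Schurg} proved Quillen's companion conjecture, which has no hypothesis on flat dimension, in positive characteristic. We have not seen the question of uniform annihilation posed in print. We answer it in terms of the \emph{cotangent annihilator} $\cta(R/K)$, the ideal of elements of $R$ that annihilate $\D^i(R/K;-)$ for all $i\gg 0$.

\begin{introthm}\label{thm:A}
Let $K\to R$ be a map of Noetherian rings that is essentially of finite type and of finite flat dimension.
\begin{enumerate}
\item If $R$ contains $\mathbb{Q}$, then $V(\cta(R/K))=\NCI(R/K)$.
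\item If $R$ has prime characteristic, then $V(\cta(R/K))$ is the union of the irreducible components of $\Spec R$ that meet $\NCI(R/K)$.
\end{enumerate}
In both cases, a single power of $\cta(R/K)$ annihilates $\D_i(R/K;-)$ and $\D^i(R/K;-)$ for all $i\geq2$.
\end{introthm}

So the answer is always positive in characteristic zero. For a domain of prime characteristic it is positive only when $\NCI(R/K)$ is empty, since otherwise the cotangent annihilator is zero. This rigidity does not depend on the flat dimension.

\begin{introthm}\label{thm:B}
Let $K\to R$ be a map of Noetherian rings that is essentially of finite type, where $R$ is a domain of prime characteristic. Then either $\cta(R/K)=0$, or $\D_i(R/K;-)=0$ for all $i\geq4$.
\end{introthm}

What is new in Theorem~\ref{thm:B} is the passage from bounded torsion to vanishing. Once vanishing is known, the theorem of \cite{Schurg} improves the range to $i\geq 3$. Our proofs do not use that theorem.

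For reduced rings it is enough to look at the cotangent modules $T_i(R/K)=\D_i(R/K;R)$ or $T^i(R/K)=\D^i(R/K;R)$.

\begin{introcor}\label{cor:C}
Let $K\to R$ be as in Theorem~\ref{thm:A}, with $R$ reduced, quasi-excellent and of prime characteristic. If a nonzerodivisor of $R$ annihilates $T_i(R/K)$ for all $i\gg0$, or annihilates $T^i(R/K)$ for all $i\gg0$, then $K\to R$ is locally complete intersection.
\end{introcor}

When the nonzerodivisor is $1$, the statement about $T_i$ is a case of a conjecture of Herzog \cite{Herzog}. By Theorem~\ref{thm:A}(1), the statement for arbitrary nonzerodivisors is false in characteristic zero; see Example~\ref{ex:isolated}. Comparing the two characteristics gives an arithmetic consequence.

\begin{introcor}\label{cor:D}
Let $R$ be a flat $\mathbb{Z}$-algebra of finite type and $p$ a prime number. If $R/pR$ is reduced and is not locally complete intersection, then $T_i(R/\mathbb{Z})$ has nonzero $p$-torsion for infinitely many $i$.
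\end{introcor}

In characteristic zero, we use a dilatation to write $R$ as a complete intersection in a ring that is birational to the ambient one. We then apply the decomposition of Hochschild homology, and argue much as for the derived Noether different of \cite{IT21}.

In characteristic $p$, we take coefficients in a discrete valuation ring. The higher divided power operations of Cartan, Bousfield and Dwyer are Frobenius semilinear, so they multiply the length of a cyclic torsion module by a power of $p$. Playing such operations against boundedness of homotopy is an idea of Turner \cite{Turner}, modeled on a theorem of Serre, and Quillen's filtration by powers of the augmentation ideal is already central in \cite{Avramov}. The additional ingredient here is a rescaled symmetric algebra, whose obstruction classes are divisible by a prescribed element (Lemma~\ref{lem:lift}).

\begin{notation}
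Rings are commutative. Throughout, $K\to R$ is a map of Noetherian rings that is essentially of finite type. It has \emph{finite flat dimension} if every local ring $R_\fq$ has finite flat dimension over $K$. The residue field of $R_\fq$ is $k(\fq)$. Complexes are graded homologically, and $M$ is \emph{$m$-connective} if $H_i(M)=0$ for $i<m$. We identify simplicial modules with their normalized complexes.
\end{notation}

\section{Annihilators and symmetric powers}

Here we collect the background needed for the proofs. General references are \cite{Andre,Illusie,Quillen}.

\subsection{Cotangent annihilators}

\begin{remark}\label{rmk:basic}
Write $R=P/\fa$, where $P$ is a localization of a polynomial ring over $K$ in finitely many variables.
\begin{enumerate}
\item The complex $\LL_{R/K}$ is represented by finitely generated projective modules in nonnegative degrees. It commutes with localization and flat base change. If $\D_i(R/K;k(\fq))=0$ for $i>n$, then $(\LL_{R/K})_\fq$ has projective dimension at most $n$.
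\item For $i\geq2$, the functors $\D_i$ and $\D^i$ of $R/K$ agree with those of $R/P$.
\item The map $K\to R$ is a \emph{complete intersection at $\fq$} if $\fa P_\fq$ is generated by a regular sequence. This is equivalent to $\D_2(R/K;k(\fq))=0$, and it implies $\D_i(R/K;-)_\fq=0$ for $i\geq2$; see \cite[(1.8)]{Avramov}.
\item If $K\to R$ has finite flat dimension, then $R$ has finite projective dimension over $P$; see \cite[(3.2)]{AFH} and \cite[Lemma 4.5]{BM}.
\item If $K\to R$ has finite flat dimension and $\D_i(R/K;k(\fq))=0$ for $i\gg0$, then $\fq\notin\NCI(R/K)$. This is \cite[(1.3)]{Avramov}, applied to $K\to R_\fq$.
\end{enumerate}
\end{remark}

\begin{definition}
Let $\cta^n(R/K)$ be the ideal of elements of $R$ that annihilate $\D^i(R/K;M)$ for all $i\geq n$ and all $R$-modules $M$. The \textbf{cotangent annihilator} is $\cta(R/K)=\bigcup_n\cta^n(R/K)$.
\end{definition}

\begin{remark}\label{rmk:dual}
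Homology gives the same ideals. Indeed, let $(-)^\vee$ denote $\Hom_R(-,E)$ for an injective cogenerator $E$. By Remark~\ref{rmk:basic}(1),
\[
\D_i(R/K;M)^\vee\cong\D^i(R/K;M^\vee)\quad\text{and}\quad \D^i(R/K;M)^\vee\cong\D_i(R/K;M^\vee).
\]
Both functors commute with filtered colimits, so it also suffices to test finitely generated modules.
\end{remark}

\subsection{Cohomology annihilators}

\begin{definition}[\cite{IT16}]
Let $\ca^n(R)$ be the annihilator of $\Ext^i_R(M,N)$ for all $i\geq n$ and all finitely generated $M$ and $N$. The \textbf{cohomology annihilator} is $\ca(R)=\bigcup_n\ca^n(R)$.
\end{definition}

\begin{remark}\label{rmk:ca}
If $R$ is quasi-excellent of finite Krull dimension, then $V(\ca(R))$ is the singular locus of $R$. Indeed, the category of finitely generated $R$-modules has a strong generator by \cite[Corollary 3.12]{DLT}, so \cite[Theorem 1.1]{IT16} applies.
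\end{remark}

\begin{lemma}\label{lem:coefficients}
Let $g\in\ca^{s+1}(R)$. If $f\in R$ annihilates $T_i(R/K)$ for all $i\gg0$, or $T^i(R/K)$ for all $i\gg0$, then $gf^{s+1}\in\cta(R/K)$.
\end{lemma}

\begin{proof}
Let $M$ be finitely generated, and let $F$ be the part in degrees $0,\dots,s$ of a resolution of $M$ by finite free modules. There is an exact triangle $F\to M\to(\Omega^{s+1}M)[s+1]$. The second map is annihilated by $g$, so $g\cdot\mathrm{id}_M$ factors through $F$.

The module $H_i(\LL_{R/K}\otimes F)$ has a filtration whose $s+1$ factors are subquotients of sums of copies of $T_{i-j}(R/K)$, for $0\leq j\leq s$. The same holds for $\Ext^i_R(\LL_{R/K},F)$ and the modules $T^{i+j}(R/K)$. Hence $gf^{s+1}$ annihilates $\D_i(R/K;M)$, respectively $\D^i(R/K;M)$, for all $i$ beyond a bound independent of $M$. Now apply Remark~\ref{rmk:dual}.
\end{proof}

\subsection{Symmetric powers}

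Let $V$ be a ring. The symmetric, exterior and divided powers $\Sym^w$, $\Lambda^w$ and $\Gamma^w$ are applied degreewise to degreewise free simplicial $V$-modules. They preserve weak equivalences, and so define functors on the derived $\infty$-category of $0$-connective complexes.

\begin{remark}\label{rmk:decalage}
For $0$-connective $M$ there are natural equivalences
\[
\Sym^w(M[1])\simeq\Lambda^w(M)[w]\quad\text{and}\quad\Sym^w(M[2])\simeq\Gamma^w(M)[2w].
\]
In particular, if $M$ is $m$-connective with $m\geq2$, and $w\geq1$, then $\Sym^wM$ is $(m+2w-2)$-connective. See \cite[I.4.3.2]{Illusie} or \cite[\S25.2.4]{Lurie}.
\end{remark}

\begin{definition}
Suppose $V$ has prime characteristic $p$, and let $q$ be a power of $p$. Write $M^{(q)}$ for the derived base change of $M$ along the $q$-th power map of $V$. For a free module $M$, the rule $\gamma_q(m)\mapsto 1\otimes m$ defines a natural map $\Gamma^qM\to M^{(q)}$. By Remark~\ref{rmk:decalage}, it induces a natural transformation
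\[
\rho_M\colon\Sym^qM\longrightarrow M^{(q)}[2q-2]
\]
of functors on the derived $\infty$-category of $2$-connective complexes.
\end{definition}

\begin{lemma}\label{lem:rho}
For $m\geq2$, the map $H_{m+2q-2}(\Sym^q(V[m]))\to V$ induced by $\rho$ is surjective.
\end{lemma}

\begin{proof}
For $m=2$ this is the isomorphism $\Gamma^qV\to V^{(q)}$. For the inductive step, embed $V[m]$ in its cone $E$, which is acyclic and has quotient $V[m+1]$. We obtain a map
\[
\Sym^q(V[m])[1]\simeq\Sym^qE/\Sym^q(V[m])\longrightarrow\Sym^q(V[m+1]).
\]
The corresponding map for the exact functor $(-)^{(q)}[2q-2]$ is an equivalence. By naturality, $\rho_{V[m]}[1]$ therefore factors through $\rho_{V[m+1]}$.
\end{proof}

\section{Proofs}

We begin with the two lemmas needed in characteristic zero. The first one holds for all Noetherian rings.

\begin{lemma}\label{lem:dilatation}
Let $P$ be a Noetherian ring, $R=P/\fa$ and $f\in P$. Suppose $g_1,\dots,g_c\in\fa$ form a regular sequence in $P_f$ that generates $\fa_f$. Then $P\to R$ factors as $P\to S\to R$, where $S$ is a finitely generated $P$-algebra, $P_f\cong S_f$, and $\LL_{R/S}\simeq R^c[1]$.
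\end{lemma}

\begin{proof}
Let $\fa'$ be the preimage of $\fa_f$ in $P$, and choose $n$ with $f^n\fa'\subseteq(g_1,\dots,g_c)$. If $f^nu\in\fa'$, then $u\in\fa'$, and so $f^nu\in\fa$. It follows that
\begin{equation}\label{eq:intersection}
\fa'\cap(\fa+f^nP)=\fa.
\end{equation}
Let $s=s_1,\dots,s_c$ be variables, and define $\theta\colon P[s]\to P_f$ by $\theta(s_j)=g_j/f^{2n}$. Set
\[
\mathfrak{b}=\ker\theta\cap(\fa+f^nP)[s]\quad\text{and}\quad S=P[s]/\mathfrak{b}.
\]
Since $\mathfrak b_f=(\ker\theta)_f$, we have $S_f\cong P_f$.

We claim that the lowest degree forms of the elements of $\mathfrak b$ generate $\fa[s]$. Given $h\in\fa$, write $f^nh=\sum a_jg_j$. Then $h-f^n\sum a_js_j$ lies in $\mathfrak b$, which gives one inclusion. Conversely, let $G$ be the lowest degree form of an element of $\mathfrak b$, say of degree $m$. Applying $\theta$ shows that $G(g_1,\dots,g_c)\in\fa_f^{m+1}$. Regular sequences are quasi-regular, so the coefficients of $G$ lie in $\fa'$. They also lie in $\fa+f^nP$, hence in $\fa$ by \eqref{eq:intersection}.

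Thus $S/(s)=R$, and the associated graded ring of $S$ with respect to $(s)$ is $R[s]$. So $s$ is quasi-regular, and is therefore a regular sequence at each prime of $S$ containing it. This gives $\LL_{R/S}\simeq R^c[1]$.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $P\to S\to R$ be maps of Noetherian rings, where $R$ contains $\mathbb{Q}$ and is a quotient of $P$ of finite projective dimension. If $f\in P$ and $P_f\cong S_f$, then a power of $f$ acts as zero on $L=\LL_{S/P}\lo_SR$ in the derived category of $R$.
\end{lemma}

\begin{proof}
Let $A$ be a semifree commutative dg $R$-algebra representing $S\lo_PR$. Let $I$ be the kernel of its augmentation $A\to R$. By base change, $L\simeq\Omega_{A/R}\otimes_AR$.

The modules $H_i(A)=\Tor^P_i(S,R)$ are finitely generated over $S$ and vanish for $i\gg0$. Moreover, $A_f\to R_f$ is a quasi-isomorphism. Hence $I$ has finitely many nonzero homology modules, each annihilated by a power of $f$. If two elements act as zero on the outer terms of an exact triangle, then their product acts as zero on the middle term. Applying this to the truncations of $I$, we find $N$ such that $f^N$ acts as zero on $I$ in the derived category of $A$. It then acts as zero on $(I\lo_AR)[1]$, which is the cone of $R\to R\lo_AR$.

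As $R$ contains $\mathbb{Q}$, the maps $a_0\otimes\dots\otimes a_w\mapsto\frac{1}{w!}a_0\,da_1\cdots da_w$ give an $A$-linear quasi-isomorphism from the Hochschild complex of $A$ over $R$ to $\bigoplus_w\Sym^w_A(\Omega_{A/R}[1])$; see \cite[\S5.4]{Loday}. Applying $-\lo_AR$ yields
\[
R\lo_AR\simeq\bigoplus_{w\geq0}\Sym^w_R(L[1]),
\]
where the summand with $w=0$ is $R$. So $L[1]$ is a direct summand of the cone above.
\end{proof}

We turn to prime characteristic. The next remark fixes notation until the end of Proposition~\ref{prop:arc}.

\begin{remark}\label{rmk:setup}
Let $P\to R$ be a surjection of complete Noetherian local rings. Let $R\to V$ be a map to a discrete valuation ring of characteristic $p$, with uniformizer $t$ and valuation $v$.

Choose a surjection $Q\to P$ from a regular local ring. Choose a free simplicial resolution $Q[X]$ of $P$, and extend it to a free simplicial resolution $Q[X,Y]$ of $R$. We may assume that $X_0=Y_0=\varnothing$ and that $X_1$ and $Y_1$ are finite. Set $b=|X_1|+|Y_1|$. Tensoring with $V$ over $Q$ gives augmented simplicial $V$-algebras $V[X]\subseteq V[X,Y]$. After translating the variables, their augmentation ideals are
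\[
I=(X)\subseteq V[X]\quad\text{and}\quad J=(X,Y)\subseteq V[X,Y].
\]
We regard $I$ as a simplicial $V$-submodule of $J$, so that $I\cap J^m=I^m$. The two algebras have homology $\Tor^Q(V,P)$ and $\Tor^Q(V,R)$, and $Q$ is regular. Therefore
\begin{equation}\label{eq:bounded}
H_i(J/I)=0\quad\text{for }i\gg0.
\end{equation}

Let $B=V[X,Y]/(X)=V[Y]$, let $\bar J$ be its augmentation ideal, and set $L=\bar J/\bar J^2$. The algebra $B$ is obtained by base change from the free simplicial resolution $P\otimes_{Q[X]}Q[X,Y]$ of $R$ over $P$. Hence
\[
H_i(L)=\D_i(R/P;V)\quad\text{and}\quad\bar J^w/\bar J^{w+1}=\Sym^wL.
\]
Each $H_i(L)$ is finitely generated. As $V$ is hereditary, $L\simeq\bigoplus_iH_i(L)[i]$.
\end{remark}

\begin{lemma}\label{lem:connective}
For $m\geq1$, the complex $J^m/I^m$ is $(2m-b)$-connective.
\end{lemma}

\begin{proof}
The complex $J/J^2$ has the subcomplex $V^b[1]$, and the quotient $G$ is degreewise free and $2$-connective. So $J^m/J^{m+1}=\Sym^m(J/J^2)$ has a finite filtration with factors
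\[
\Sym^j(V^b[1])\otimes\Sym^{m-j}G\simeq\Lambda^j(V^b)[j]\otimes\Sym^{m-j}G.
\]
By Remark~\ref{rmk:decalage}, this factor is $(2m-j)$-connective, and it is acyclic for $j>b$. Thus $J^m/J^{m'}$ is $(2m-b)$-connective for every $m'>m$.

The ideal $J$ vanishes in degree zero and is generated by variables in each degree. Quillen's convergence theorem \cite[(6.12)]{Quillen} then says that $J^{m'}$ is $m'$-connective. Taking $m'$ large shows that $J^m$ is $(2m-b)$-connective. The same argument applies to $I^m$, and the assertion follows.
\end{proof}

The next lemma produces divided powers of a class of $L$ that survive to $\bar J^q$ and die in $\bar J$.

\begin{lemma}\label{lem:cycle}
Let $n\geq4$, and let $y\colon V[n]\to L$ be a map of complexes. For every sufficiently large power $q$ of $p$ there are classes
\[
u\in H_{n+2q-2}(\Sym^q(V[n]))\quad\text{and}\quad z\in H_{n+2q-2}(\bar J^q)
\]
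with the following properties:
\begin{enumerate}
\item $\rho(u)$ generates $V$;
\item the image of $z$ in the homology of $\bar J^q/\bar J^{q+1}=\Sym^qL$ is $\Sym^q(y)(u)$;
\item the image of $z$ in the homology of $\bar J$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $i=n+2q-2$. Let $E$ be the complex of free $V$-modules with basis $a,a',a'',c$ in degrees $n,n-1,n-1,n-2$, and with differential
\[
\partial a=a'-a'',\qquad\partial a'=\partial a''=c.
\]
Let $E'$ be the span of $a',c$, and let $E''$ be the span of $a'',c$. Then $E$, $E'$ and $E''$ are acyclic, while $E'\cap E''=V[n-2]$ and $E/(E'+E'')=V[n]$.

We have $L=J/(I+J^2)$. Lift the cycle given by $y$ to a chain of $J$, and write its boundary as the difference of a chain of $I$ and a chain of $J^2$. This defines a map $E\to J$ that induces $y$, sends $E'$ into $I$, and sends $E''$ into $J^2$.

View these complexes as simplicial modules, and set
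\[
T=\Sym^qE\big/(\Sym^qE'+\Sym^qE'').
\]
In each degree, $E'$ and $E''$ are spanned by subsets of one basis of $E$. Hence $T$ is the total cofiber of the square obtained by applying $\Sym^q$ to the inclusions among $E'\cap E''$, $E'$, $E''$ and $E$. In particular $T\simeq\Sym^q(V[n-2])[2]$. All four complexes are $2$-connective because $n\geq4$. By naturality of $\rho$, the composite
\[
T\longrightarrow\Sym^q(V[n])\xrightarrow{\ \rho\ }V[i]
\]
is identified with $\rho_{V[n-2]}[2]$. So Lemma~\ref{lem:rho} gives a class $\tilde u\in H_i(T)$ whose image $u$ in $H_i(\Sym^q(V[n]))$ satisfies (1).

Multiplication in $J$ induces a map $T\to J^q/(I^q+J^{2q})$. Consider the exact sequence
\[
0\to J^{2q}/I^{2q}\to J^q/I^q\to J^q/(I^q+J^{2q})\to0.
\]
By Lemma~\ref{lem:connective}, its first term is $(4q-b)$-connective, and $4q-b>i-1$ for large $q$. Hence the image of $\tilde u$ lifts to $H_i(J^q/I^q)$. Let $z$ be the image of such a lift in $H_i(\bar J^q)$. Property (2) holds by construction. The map $J^q/I^q\to\bar J$ factors through $J/I$, so (3) follows from \eqref{eq:bounded} when $q$ is large.
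\end{proof}

We now construct a map that detects the class $z$.

\begin{lemma}\label{lem:lift}
Let $n\geq2$, and let $\lambda\in V$ be a nonzero element that annihilates $H_i(L)$ for all $i\geq n+2$. Let $x\colon L\to N$ be a map to an $n$-connective, degreewise free simplicial $V$-module. For every $q\geq1$ there is a map of simplicial $V$-modules $h\colon\bar J\to\Sym^qN$ whose restriction to $\bar J^q$ is the composite
\[
\bar J^q\longrightarrow\Sym^qL\xrightarrow{\ \lambda^{q-1}\Sym^q(x)\ }\Sym^qN.
\]
\end{lemma}

\begin{proof}
We first recall the relevant obstruction theory. Let $C'\to C$ be a surjection of augmented simplicial $V$-algebras whose kernel $M$ is annihilated by the augmentation ideal of $C'$. Given an augmented map $g\colon B\to C$, let $\tilde J$ be the augmentation ideal of $B\times_CC'$. As $B$ is a polynomial ring in each degree, the sequence
\[
0\to M\to\tilde J/\tilde J^2\to L\to0
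\]
is exact, and $\tilde J=\bar J\times_L(\tilde J/\tilde J^2)$. Thus a splitting of this sequence gives a lift of $g$ to $C'$. Since $L$ is degreewise free, a splitting exists when the class of the sequence in $\Hom_{D(V)}(L,M[1])$ is zero. This class is natural in the extension $C'\to C$.

For $w\geq1$, consider the simplicial subalgebra
\[
C_w=V\oplus\lambda N\oplus\lambda\Sym^2N\oplus\dots\oplus\lambda\Sym^wN\ \subseteq\ \Sym(N)/\Sym^{>w}N.
\]
The map $\lambda x$ defines $g_1\colon B\to C_1$. Suppose that $w\geq2$ and that $g_1$ has been lifted to $g_{w-1}\colon B\to C_{w-1}$. In $C_w$, a product of two elements of positive weight is divisible by $\lambda^2$. Hence
\[
C'_w=V\oplus\lambda N\oplus\dots\oplus\lambda\Sym^{w-1}N\oplus\lambda^2\Sym^wN
\]
is a subalgebra of $C_w$, and it still surjects onto $C_{w-1}$. The obstruction to lifting $g_{w-1}$ to $C_w$ is the image of the obstruction to lifting it to $C_w'$. The inclusion $\lambda^2\Sym^wN\subseteq\lambda\Sym^wN$ is isomorphic to multiplication by $\lambda$ on $\Sym^wN$. So the obstruction lies in
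\[
\lambda\cdot\Hom_{D(V)}(L,(\Sym^wN)[1])=\lambda\cdot\prod_i\Hom_{D(V)}(H_i(L)[i],(\Sym^wN)[1]).
\]
The complex $(\Sym^wN)[1]$ is $(n+3)$-connective by Remark~\ref{rmk:decalage}, and $H_i(L)$ has projective dimension at most one. So the factors with $i\leq n+1$ vanish. The others are annihilated by $\lambda$. Hence the obstruction is zero.

By induction, $g_1$ lifts to $g_q\colon B\to C_q$. Let $h$ be the weight $q$ component of $g_q$, divided by $\lambda$. For $a_1,\dots,a_q\in\bar J$, the weight $q$ component of $g_q(a_1\cdots a_q)$ is $\lambda^qx(a_1)\cdots x(a_q)$. This gives the stated formula.
\end{proof}

\begin{proposition}\label{prop:arc}
If a nonzero element of $V$ annihilates $\D_i(R/P;V)$ for all $i\gg0$, then $\D_i(R/P;V)=0$ for all $i\geq4$.
\end{proposition}

\begin{proof}
We first prove the following claim.
\begin{quote}
Let $n\geq4$, and let $\lambda\neq0$ annihilate $H_i(L)$ for all $i\geq n+2$. If $H_n(L)$ surjects onto $V/t^e$ with $e\geq1$, then $e<v(\lambda)$.
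\end{quote}
Let $N$ be the complex $V\xrightarrow{t^e}V$ in degrees $n+1$ and $n$. Since $L$ is degreewise free and splits as the sum of its homology, there are maps $y\colon V[n]\to L$ and $x\colon L\to N$ such that $xy$ represents a generator of $H_n(N)=V/t^e$. Take $q$, $u$ and $z$ from Lemma~\ref{lem:cycle}, and take $h$ from Lemma~\ref{lem:lift}. The map $h$ is defined on $\bar J$, where $z$ vanishes. Therefore
\[
0=h(z)=\lambda^{q-1}\Sym^q(xy)(u)\quad\text{in }H_{n+2q-2}(\Sym^qN).
\]
Apply $\rho_N$. By naturality, it sends $\Sym^q(xy)(u)$ to $(xy)^{(q)}(\rho(u))$, which generates $H_n(N^{(q)})=V/t^{eq}$. Thus $(q-1)v(\lambda)\geq eq$, and the claim follows.

Now let $e\geq 0$ be the least integer such that $t^e$ annihilates $H_i(L)$ for all $i\gg0$. Suppose $e\geq1$. By minimality, $H_n(L)$ has a direct summand $V/t^e$ for infinitely many $n$. For large such $n$, this contradicts the claim with $\lambda=t^e$. So $H_i(L)=0$ for $i\gg0$. If the last nonzero homology module of $L$ were in a degree $n\geq4$, then the claim with $\lambda=1$ would be contradicted as well.
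\end{proof}

We return to the map $K\to R$. The following statement allows $R$ to have mixed characteristic.

\begin{proposition}\label{prop:local}
Let $\fp\subseteq\fq$ be primes of $R$ such that $R/\fp$ has prime characteristic. If $\cta(R/K)\not\subseteq\fp$, then $\D_i(R/K;k(\fq))=0$ for all $i\geq4$.
\end{proposition}

\begin{proof}
There is a local map $R_\fq\to V$ to a complete discrete valuation ring, with kernel $\fp R_\fq$. Indeed, if $\fp=\fq$, take $V=k(\fq)[[t]]$. Otherwise, take the completion of a discrete valuation ring dominating $(R/\fp)_\fq$.

Write $R=P/\fa$ as in Remark~\ref{rmk:basic}, and let $\widehat P\to\widehat R$ be the completion of $P\to R$ at $\fq$. The map $R_\fq\to V$ extends to $\widehat R$. By Remark~\ref{rmk:basic}, for every $\widehat R$-module $M$ we have
\[
\D_i(R/K;M)\cong\D_i(\widehat R/\widehat P;M)\quad\text{for }i\geq2.
\]
An element of $\cta(R/K)$ outside $\fp$ has nonzero image in $V$. So Proposition~\ref{prop:arc} gives $\D_i(R/K;V)=0$ for $i\geq4$. Then $\D_i(R/K;V/tV)=0$ for $i\geq5$, and the same follows for the subfield $k(\fq)$ of $V/tV$. Applying Proposition~\ref{prop:arc} once more, to the map $\widehat R\to k(\fq)\to k(\fq)[[t]]$, gives the vanishing for $i=4$.
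\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $W$ be the closed set named in the relevant part of the theorem. We show that
\[
W\subseteq V(\cta(R/K))\quad\text{and}\quad V(\cta^2(R/K))\subseteq W.
\]
Since $\cta^2(R/K)\subseteq\cta(R/K)$, all three sets are then equal. In particular, a power of $\cta(R/K)$ lies in $\cta^2(R/K)$, which is the last assertion by Remark~\ref{rmk:dual}.

(1) If $\cta(R/K)\not\subseteq\fq$, then $\D_i(R/K;k(\fq))=0$ for $i\gg0$. So $\fq\notin W$ by Remark~\ref{rmk:basic}(5).

Conversely, let $\fq\notin W$, and write $R=P/\fa$ as in Remark~\ref{rmk:basic}. There is $f\in P$, with image outside $\fq$, such that $\fa_f$ is generated by elements of $\fa$ that form a regular sequence in $P_f$. Let $S$ be the algebra given by Lemma~\ref{lem:dilatation}. The transitivity triangle reads
\[
\LL_{S/P}\lo_SR\longrightarrow\LL_{R/P}\longrightarrow R^c[1].
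\]
By Remark~\ref{rmk:basic}(4) and Lemma~\ref{lem:rational}, some power $f^N$ acts as zero on the first term. Hence $f^N$ annihilates $\D_i(R/P;-)$ for all $i\geq2$. So $\cta^2(R/K)\not\subseteq\fq$.

(2) Let $\fp$ be a minimal prime contained in some $\fq\in\NCI(R/K)$. By Remark~\ref{rmk:basic}(5), the module $\D_i(R/K;k(\fq))$ is nonzero for infinitely many $i$. Proposition~\ref{prop:local} then gives $\cta(R/K)\subseteq\fp$. This proves the first inclusion.

For the second, let $\mathfrak c$ be the radical ideal defining $W$. Choose $m$ such that the $m$-th power of the nilradical of $R$ is zero. For $\fq\in\NCI(R/K)$, the ideal $\mathfrak cR_\fq$ lies in every minimal prime of $R_\fq$, so $\mathfrak c^mR_\fq=0$. For all other $\fq$ we have $\D_i(R/K;-)_\fq=0$ when $i\geq2$. Hence $\mathfrak c^m\subseteq\cta^2(R/K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $\cta(R/K)\neq0$, then Proposition~\ref{prop:local} applies with $\fp=0$ and every $\fq$. Now use Remark~\ref{rmk:basic}(1).
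\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The hypotheses localize, so we may assume that $R$ is local. As $R$ is reduced, its singular locus contains no minimal prime. By Remark~\ref{rmk:ca} and prime avoidance, $\ca(R)$ contains a nonzerodivisor. By Lemma~\ref{lem:coefficients}, so does $\cta(R/K)$. Thus $V(\cta(R/K))$ contains no irreducible component of $\Spec R$, and Theorem~\ref{thm:A}(2) shows that $\NCI(R/K)$ is empty.
\end{proof}

\begin{example}\label{ex:isolated}
Let $R$ be a reduced local ring, essentially of finite type over a field $k$, such that $\NCI(R/k)$ is the closed point. For instance, take the local ring at the origin of $k[x,y,z]/(xy,xz,yz)$ or of $k[t^3,t^4,t^5]$. For $i\geq2$, the modules $T_i(R/k)$ and $T^i(R/k)$ have finite length. If $k$ has characteristic zero, then their Loewy lengths are bounded, by Theorem~\ref{thm:A}(1). If $k$ has prime characteristic, then both sequences of Loewy lengths are unbounded, by Corollary~\ref{cor:C}.
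\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Write $T_i=T_i(R/\mathbb Z)$ and $\bar R=R/pR$, and let $\mathfrak c$ define $\NCI(R/\mathbb Z)$. By Theorem~\ref{thm:A}(1) for $\mathbb Q\to R\otimes\mathbb Q$, there is $N$ such that $\mathfrak c^NT_i$ is a torsion abelian group for all $i\geq2$.

Suppose that $T_i$ has no $p$-torsion for $i\gg0$. For such $i$ the group $\mathfrak c^NT_i$ is $p$-divisible, so it lies in $pT_i$. By flatness, $\LL_{\bar R/\mathbb F_p}\simeq\LL_{R/\mathbb Z}\lo_{\mathbb Z}\mathbb F_p$. Hence, for $i\gg0$, the module $T_i(\bar R/\mathbb F_p)\cong T_i/pT_i$ is annihilated by $\mathfrak c^N$.

The same base change and Remark~\ref{rmk:basic}(3) show that $\mathfrak c\bar R$ defines $\NCI(\bar R/\mathbb F_p)$. This set contains no minimal prime because $\bar R$ is reduced, so $\mathfrak c^N\bar R$ contains a nonzerodivisor. By Corollary~\ref{cor:C}, the ring $\bar R$ is locally complete intersection, contrary to the hypothesis.
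\end{proof}

\begin{remark}
We do not determine the cotangent annihilator in mixed characteristic. Let $R$ be flat and of finite type over $\mathbb Z_p$, with smooth generic fiber. Suppose that the special fiber is irreducible and not locally complete intersection. Proposition~\ref{prop:local} and Remark~\ref{rmk:basic}(5) give $\cta(R/\mathbb Z_p)\subseteq\sqrt{pR}$. We do not know whether $\cta(R/\mathbb Z_p)$ contains a power of $p$.
\end{remark}

\begin{thebibliography}{AFH94}

\bibitem[And74]{Andre} M.~Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Grundlehren Math. Wiss. 206, Springer, 1974.

\bibitem[Avr99]{Avramov} L.~L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. (2) \textbf{150} (1999), 455--487.

\bibitem[AFH94]{AFH} L.~L. Avramov, H.-B. Foxby and B.~Herzog, \emph{Structure of local homomorphisms}, J. Algebra \textbf{164} (1994), 124--145.

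\bibitem[BM67]{BM} H.~Bass and M.~P. Murthy, \emph{Grothendieck groups and Picard groups of abelian group rings}, Ann. of Math. (2) \textbf{86} (1967), 16--73.

\bibitem[BI23]{BI} B.~Briggs and S.~B. Iyengar, \emph{Rigidity properties of the cotangent complex}, J. Amer. Math. Soc. \textbf{36} (2023), 291--310.

\bibitem[DLT23]{DLT} S.~Dey, P.~Lank and R.~Takahashi, \emph{Strong generation for module categories}, arXiv preprint, 2023.

\bibitem[Her81]{Herzog} J.~Herzog, \emph{Homological properties of the module of differentials}, 1981; reissued with B.~Briggs and S.~B. Iyengar, arXiv:2502.14159.

\bibitem[Ill71]{Illusie} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[IT16]{IT16} S.~B. Iyengar and R.~Takahashi, \emph{Annihilation of cohomology and strong generation of module categories}, Int. Math. Res. Not. (2016), 499--535.

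\bibitem[IT21]{IT21} S.~B. Iyengar and R.~Takahashi, \emph{The Jacobian ideal of a commutative ring and annihilators of cohomology}, J. Algebra \textbf{571} (2021), 280--296.

\bibitem[Lod98]{Loday} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren Math. Wiss. 301, Springer, 1998.

\bibitem[Lur18]{Lurie} J.~Lurie, \emph{Spectral algebraic geometry}, manuscript, 2018.

\bibitem[Qui70]{Quillen} D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem[Sch26]{Schurg} T.~Sch\"urg, \emph{Quillen's finiteness conjecture for the cotangent complex in positive characteristic}, arXiv:2610.03208.

\bibitem[Tur02]{Turner} J.~M. Turner, \emph{Nilpotency in the homotopy of simplicial commutative algebras}, arXiv:math/0201064.

\bibitem[Wan94]{Wang} H.-J. Wang, \emph{On the Fitting ideals in free resolutions}, Michigan Math. J. \textbf{41} (1994), 587--608.

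\end{thebibliography}

\end{document}
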